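\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calA}{\mathcal A}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{\Large\bf A short proof that rooted $F$-densities force quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li and Liu proved that a graphon $W$ with $t(F,W)>0$ is constant whenever the density of $F$ rooted at each of its edges is constant. Their proof combines relative entropy, the equality case of Jensen's inequality, and a Hoeffding decomposition. We give a proof of a few lines that uses only Fubini's theorem and the monotonicity of the logarithm: integrate the rooted equations against $\log W$, then expand a square. The same computation gives a stability estimate that needs no lower bound on $W$, and short proofs of their exact classifications for hyperkernels, hypergraphons, directed kernels, and tournamentons.
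\end{abstract}

\section{Introduction}

Since the work of Chung, Graham, and Wilson~\cite{CGW}, a wide range of counting conditions have been shown to force a dense graph to be quasirandom. In the limit theory of Lov\'asz and Szegedy~\cite{LS06}, such a result states that certain integral equations are solved only by constant functions; see Janson~\cite{Janson} and Lov\'asz~\cite{LovaszBook}. This note concerns the equations obtained by rooting a graph at an edge.

A \emph{graphon} is a measurable function $W\colon[0,1]^2\to[0,1]$ with $W(x,y)=W(y,x)$. Let $F=(V,E)$ be a graph, and fix an order on the two ends of each edge. For $\mathbf x\in[0,1]^V$ and $e=ab\in E$, write $\mathbf x_e\coloneqq(x_a,x_b)$, and put
\begin{equation}\label{eq:defs}
  P(\mathbf x)\coloneqq\prod_{e\in E}W(\mathbf x_e),
  \qquad
  t(F,W)\coloneqq\int P,
  \qquad\text{and}\qquad
  r_e^W(\mathbf x_e)\coloneqq\int P(\mathbf x)\prod_{i\in V\setminus e}dx_i.
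\end{equation}
The number $t(F,W)$ is the \emph{homomorphism density} of $F$, and the function $r_e^W$ is its \emph{edge-rooted density} at $e$.

For the triangle, the rooted density is $W(x,y)\int W(x,z)W(y,z)\,dz$. Reiher and Schacht~\cite[Theorem~4.2]{RS} showed that this can be a positive constant only if $W$ is constant. Their argument passes through the regularity lemma and an extremal choice of three vertices in the reduced graph. Li and Liu recently proved the following theorem for all graphs, and our purpose is to give a simpler proof of it.

\begin{theorem}[Li and Liu {\cite[Theorem~1.1]{LL}}]\label{thm:main}
Let $F$ be a graph with $m\ge1$ edges, and let $W$ be a graphon for which all the functions $r_e^W$, $e\in E(F)$, are constant. Then $t(F,W)=0$, or $W=t(F,W)^{1/m}$ almost everywhere.
\end{theorem}

If an automorphism of $F$ maps $e$ to $f$, then $r_e^W$ and $r_f^W$ agree up to the order of their arguments. One equation is therefore enough when $F$ is edge-transitive.

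Li and Liu used the case of cliques to settle a question from~\cite[Section~5]{RS}. Call $K_k$ \emph{$2$-forcing} if the following holds for every $p\in(0,1]$ and every sequence of graphs $G_n$ with $N_n\to\infty$ vertices. Suppose that, uniformly in $X,Y\subseteq V(G_n)$, the number of ordered $k$-cliques with first vertex in $X$ and second vertex in $Y$ is $p^{\binom k2}|X||Y|N_n^{k-2}+o(N_n^k)$. Then $(G_n)$ is \emph{$p$-quasirandom}, that is, $e_{G_n}(X,Y)=p|X||Y|+o(N_n^2)$ uniformly in $X$ and $Y$. Theorem~\ref{thm:main} implies that all cliques are $2$-forcing; we include the deduction as Corollary~\ref{cor:clique}. A different local hypothesis, the correct count of $F$ inside every vertex subset, was studied by Simonovits and S\'os~\cite{SS}, by Conlon, Fox, and Sudakov~\cite{CFS}, and recently by Yue~\cite{Yue}.

Theorem~3.2 of~\cite{LL} is a stability version of Theorem~\ref{thm:main} for graphons with $W\ge a>0$, with a constant that grows like a power of $1/a$. Our proof reduces this growth to $\log^2(1/a)$. It also gives an estimate valid for every graphon with $t(F,W)>0$. Both statements are in Theorem~\ref{thm:stability}.

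Li and Liu obtained three further classifications, which also become shorter to prove. The first concerns hypergraphs; the definitions are recalled in Section~\ref{sec:hyper}.

\begin{theorem}[{\cite[Theorem~1.2]{LL}}]\label{thm:hyper}
Let $k\ge2$, let $H$ be a $k$-uniform hypergraph with $m\ge1$ edges, and let $W$ be a symmetric $k$-uniform hyperkernel or a $k$-uniform hypergraphon. If all the functions $r_e^W$, $e\in E(H)$, are constant, then $t(H,W)=0$, or $W=t(H,W)^{1/m}$ almost everywhere.
\end{theorem}

A \emph{directed kernel} is a measurable function $W\colon[0,1]^2\to[0,1]$ with no symmetry imposed. For an oriented graph $D$, we use the definitions in \eqref{eq:defs} with the ends of each arc ordered from tail to head. We say that $D$ is \emph{Eulerian} if $d^+(i)=d^-(i)$ at every vertex $i$.

\begin{theorem}[{\cite[Theorem~1.3]{LL}}]\label{thm:directed}
Let $D$ be an oriented graph with $m\ge1$ arcs, and let $W$ be a directed kernel with $p\coloneqq t(D,W)^{1/m}>0$. The functions $r_e^W$ are constant for all arcs $e$ if and only if either $W=p$, or $D$ is Eulerian and $W(x,y)=p\exp(\phi(x)-\phi(y))$ for a bounded measurable function $\phi$.
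\end{theorem}

A directed kernel with $W(x,y)+W(y,x)=1$ is called a \emph{tournamenton}.

\begin{theorem}[{\cite[Theorem~1.4]{LL}}]\label{thm:tournament}
Let $T$ be a tournament with at least one arc, and let $W$ be a tournamenton. If $r_e^W$ is constant for all arcs $e$, then $t(T,W)=0$, or $W=1/2$ almost everywhere.
\end{theorem}

We now compare our argument with that of~\cite{LL}, the only earlier proof of Theorem~\ref{thm:main} that we know. Put $Z\coloneqq t(F,W)>0$ and $u\coloneqq\log(W/Z^{1/m})$. Li and Liu first show that $P$ is constant, by playing the relative entropy of the Gibbs measure against Jensen's inequality and invoking the equality case. They then split $\log W$ into orthogonal Hoeffding components and compute the variance of $\log P$ from these components and the degrees of $F$. We replace these two steps by
\[
  \int(P-Z)(\log P-\log Z)=\sum_{e\in E}\int(r_e^W-Z)\,u
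  \qquad\text{and}\qquad
  \int(\log P-\log Z)^2\ge m\int u^2,
\]
both of which are immediate from Fubini's theorem. Under the hypothesis of Theorem~\ref{thm:main}, the first relation gives $P=Z$, and the second then gives $u=0$.

The passage to $\log W$, the bound $W\ge Z$ that justifies it, and the intermediate goal $P=Z$ are taken from~\cite{LL}. The devices we use also have precedents. Pairing an equation with a monotone function of its solution is a standard way to prove uniqueness, and the uniqueness of a product-form density with given marginals is familiar from Birch~\cite{Birch}, Csisz\'ar~\cite{Csiszar}, and Carlier and Laborde~\cite{CL}. After division by $Z$, our first integral is the divergence of Jeffreys~\cite{Jeffreys}. It equals the sum of the entropy and the Jensen deficit of~\cite{LL}; the gain is that its integrand is nonnegative at every point. The second relation rests on the nonnegative correlation of overlapping terms of a $U$-statistic, which goes back to Hoeffding~\cite{Hoeffding} and requires no decomposition.

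Section~\ref{sec:tools} proves the two relations. The proof of Theorem~\ref{thm:main} opens Section~\ref{sec:graphon} and depends on nothing else. Sections~\ref{sec:hyper} and~\ref{sec:directed} contain the hypergraph and directed results. We do not revisit the directed stability estimates of~\cite{LL}.

Graphs and hypergraphs are finite and simple, and an oriented graph has no pair of opposite arcs. Null sets are ignored in all equalities and bounds for functions. An integral without a stated domain is taken over the unit cube on which the integrand is defined.

\section{Two consequences of Fubini's theorem}\label{sec:tools}

Fix a graph $F=(V,E)$ with $m\ge1$ edges and a graphon $W$, and put $Z\coloneqq t(F,W)$. For a bounded measurable function $u$ on $[0,1]^2$, define its \emph{edge sum} by
\[
  S_u(\mathbf x)\coloneqq\sum_{e\in E}u(\mathbf x_e).
\]

\subsection{Testing the rooted densities}

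Since $W(\mathbf x_e)$ is a factor of $P$ and the other factors lie in $[0,1]$, the definitions give
\begin{equation}\label{eq:basic}
  \int r_e^W=Z
  \qquad\text{and}\qquad
  r_e^W\le W.
\end{equation}

\begin{lemma}\label{lem:test}
For every bounded measurable $u$, we have $\int(P-Z)\,S_u=\sum_{e\in E}\int(r_e^W-Z)\,u$.
\end{lemma}

\begin{proof}
In the term $\int(P(\mathbf x)-Z)\,u(\mathbf x_e)\,d\mathbf x$, integrate first over the variables outside $e$.
\end{proof}

\subsection{Squaring an edge sum}

The symmetry of $W$ enters only through the next lemma.

\begin{lemma}\label{lem:square}
For every bounded measurable symmetric $u$, we have $\int S_u^2\ge m\int u^2$.
\end{lemma}

\begin{proof}
Expand the square. By the symmetry of $u$, the term $\int u(\mathbf x_e)u(\mathbf x_f)\,d\mathbf x$ equals
\[
  \int u^2,
  \qquad
  \int\Bigl(\int u(x,y)\,dy\Bigr)^2dx,
  \qquad\text{or}\qquad
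  \Bigl(\int u\Bigr)^2,
\]
according as $e$ and $f$ have two, one, or no vertices in common. All terms are nonnegative, and $m$ of them are of the first kind.
\end{proof}

\section{Rigidity and stability for graphons}\label{sec:graphon}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Z>0$, and put $p\coloneqq Z^{1/m}$. By \eqref{eq:basic}, each constant $r_e^W$ equals $Z$, and hence $Z\le W\le1$. Thus $u\coloneqq\log(W/p)$ is bounded, and $S_u=\log P-\log Z$. Lemma~\ref{lem:test} gives
\[
  \int(P-Z)(\log P-\log Z)=\sum_{e\in E}\int(r_e^W-Z)\,u=0.
\]
The integrand on the left is positive wherever $P\ne Z$. Therefore $P=Z$, that is, $S_u=0$. By Lemma~\ref{lem:square}, $u=0$, so $W=p$.
\end{proof}

\noindent\emph{Remark.}
The proof needs only that the sum $\sum_e r_e^W$ is constant. By \eqref{eq:basic}, the sum then equals $mZ$, so again $W\ge Z$ and the displayed expression vanishes.

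The equation at a single edge is not enough in general. Let $F$ consist of two triangles sharing an edge $e$. Let $W(x,y)$ equal $s$ if $x$ and $y$ lie in the same half of $[0,1]$, and $1$ otherwise. In these two cases $r_e^W$ equals $s(1+s^2)^2/4$ and $s^2$, respectively. The values coincide for some $s\in(0,1/2)$, because $(1+s^2)^2-4s$ changes sign on that interval.

The application to cliques follows by compactness, as in~\cite{LL}.

\begin{corollary}[{\cite[Corollary~3.1]{LL}}]\label{cor:clique}
For every $k\ge2$, the clique $K_k$ is $2$-forcing.
\end{corollary}

\begin{proof}
Let $\norm{U}_\square$ be the supremum of $|\int U(x,y)g(x)h(y)\,dxdy|$ over measurable $g,h\colon[0,1]\to[0,1]$. For a step function $U$, bilinearity shows that indicators of unions of steps attain the supremum. Let $W_n$ be the step graphon given by the adjacency matrix of $G_n$, let $e$ be an edge of $K_k$, and put $m\coloneqq\binom k2$. The hypothesis says that $\norm{r_e^{W_n}-p^m}_\square\to0$, and we must show that $\norm{W_n-p}_\square\to0$.

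Otherwise, pass to a subsequence on which $\norm{W_n-p}_\square\ge\varepsilon>0$. By the compactness theorem of Lov\'asz and Szegedy~\cite{LS07} (see also \cite[Theorem~9.23]{LovaszBook}), every sequence of graphons has a subsequence that converges in $\norm{\cdot}_\square$ to a graphon after each term is relabelled by a measure-preserving bijection of $[0,1]$. Relabelling changes neither of the two norms above, so we may assume that $\norm{W_n-W}_\square\to0$.

In $\int r_e^{W_n}(x,y)g(x)h(y)\,dxdy$, replace $W_n$ by $W$ one edge at a time. At the edge $ij$, fix all variables other than $x_i$ and $x_j$. The remaining factors then form a $[0,1]$-valued function of $x_i$ times one of $x_j$, so this replacement costs at most $\norm{W_n-W}_\square$. Hence $\norm{r_e^{W_n}-r_e^W}_\square\to0$, and $r_e^W=p^m$. Since $K_k$ is edge-transitive, Theorem~\ref{thm:main} gives $W=p$, a contradiction.
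\end{proof}

For stability, we measure the error as in~\cite{LL}: when $Z=t(F,W)>0$, put
\[
  \Delta\coloneqq\sum_{e\in E}\norm{r_e^W/Z-1}_1.
\]

\begin{theorem}\label{thm:stability}
Let $F$ be a graph with $m\ge1$ edges, let $W$ be a graphon with $Z=t(F,W)>0$, and put $p\coloneqq Z^{1/m}$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $W\ge a>0$ and $M\coloneqq\log(1/a)$, then $\norm{\log W-\log p}_2^2\le\frac{1}{2m}(1+mM)M\Delta$.
  \item With no further assumption, $\norm{W-p}_2^2\le(1+\log(1/Z))^2\Delta$.
\end{enumerate}
\end{theorem}

The mean of $\log W$ is its closest constant in $L^2$. Part~(i) therefore implies \cite[Theorem~3.2]{LL}, with $(1+mM)/2$ in place of the factor $2\exp(mM)+m^2M^2$.

\begin{proof}
For (ii), set $a\coloneqq Z$ and $M\coloneqq\log(1/Z)$. In both cases, define
\[
  U\coloneqq\max\{W,a\},
  \qquad
  u\coloneqq\log(U/p),
  \qquad\text{and}\qquad
  Q(\mathbf x)\coloneqq\prod_{e\in E}U(\mathbf x_e),
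\]
so that $S_u=\log(Q/Z)\ge-mM$. In case (i) we have $P=Q$. In case (ii), wherever $P\ne Q$, some factor of $Q$ equals $Z$, so $P\le Q\le Z$ and $S_u\le0$. Thus $(Q-Z)S_u\le(P-Z)S_u$ in both cases.

For $s\ge-mM$, we have $s(\exp(s)-1)\ge s^2/(1+mM)$. Indeed, $\exp(s)-1\ge s$ for $s\ge0$, while $1-\exp(s)\ge|s|/(1+|s|)$ for $s<0$. Lemmas~\ref{lem:square} and~\ref{lem:test} now give
\[
  \frac{m\norm{u}_2^2}{1+mM}
  \le\int\frac{S_u^2}{1+mM}
  \le\int\Bigl(\frac QZ-1\Bigr)S_u
  \le\int\Bigl(\frac PZ-1\Bigr)S_u
  =\sum_{e\in E}\int\Bigl(\frac{r_e^W}{Z}-1\Bigr)u
  \le\frac{M\Delta}2.
\]
The last step holds because $r_e^W/Z-1$ has mean zero and $u$ lies within $M/2$ of a constant. This proves (i).

For (ii), note that $|U-p|\le|u|$ since $U,p\in(0,1]$, and so $(W-p)^2\le u^2+2(U-W)$. For any edge $e$, \eqref{eq:basic} gives $U-W=(Z-W)_+\le(Z-r_e^W)_+$, and the last function has integral $\frac12\norm{r_e^W-Z}_1\le\Delta/2$. Hence
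\[
  \norm{W-p}_2^2\le\frac{(1+mM)M\Delta}{2m}+\Delta\le(1+M)^2\Delta.\qedhere
\]
\end{proof}

\section{Hyperkernels and hypergraphons}\label{sec:hyper}

Let $\calA_k$ be the family of nonempty proper subsets of $[k]$. A \emph{$k$-uniform hypergraphon} is a measurable function $W\colon[0,1]^{\calA_k}\to[0,1]$ that is invariant under the permutations of $[k]$. Given a $k$-uniform hypergraph $H=(V,E)$, take one variable $x_B\in[0,1]$ for each nonempty $B\subseteq V$ with $|B|<k$. For an edge $e$, choose a bijection $\eta\colon[k]\to e$ and put $\mathbf x_e\coloneqq(x_{\eta(A)})_{A\in\calA_k}$. If $u$ is invariant, then $u(\mathbf x_e)$ does not depend on $\eta$.

As before, $P\coloneqq\prod_eW(\mathbf x_e)$ and $t(H,W)\coloneqq\int P$, and $r_e^W$ is the integral of $P$ over all variables that do not occur in $\mathbf x_e$. This is the full-edge-rooted density of~\cite{LL}. A \emph{symmetric hyperkernel} is the special case in which $W$ depends only on the $k$ singleton coordinates. Then $r_e^W$ is the usual density rooted at the vertices of $e$, so one proof covers both models.

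\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Formula \eqref{eq:basic} and Lemma~\ref{lem:test} hold for the same reasons as before. To extend Lemma~\ref{lem:square} to a bounded invariant $u$, take distinct edges $e$ and $f$ with $|e\cap f|=s$. Choose their bijections to agree on $[s]$ and to map it onto $e\cap f$. The variables common to $\mathbf x_e$ and $\mathbf x_f$ then occupy the same positions in both tuples, namely the nonempty sets $A\subseteq[s]$. If $h$ is the integral of $u$ over the other positions, then
\[
  \int u(\mathbf x_e)u(\mathbf x_f)\,d\mathbf x=\int h^2\ge0.
\]
Thus $\int S_u^2\ge m\int u^2$, and the proof of Theorem~\ref{thm:main} applies word for word.
\end{proof}

The proof of Theorem~\ref{thm:stability} uses only the same three facts, so that theorem also holds in both hypergraph models, with unchanged constants.

\section{The directed case and tournamentons}\label{sec:directed}

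Lemma~\ref{lem:square} can fail without symmetry. In its place, we integrate variables out of the identity $S_u=0$.

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
In either of the stated cases $P=p^m$, so all rooted densities are constant. Conversely, suppose that they are constant. Formula \eqref{eq:basic} and Lemma~\ref{lem:test} do not use symmetry. As in the proof of Theorem~\ref{thm:main}, the function $u\coloneqq\log(W/p)$ is therefore bounded and satisfies $S_u=0$. In particular, $\int u=0$.

Put $\phi(x)\coloneqq\int u(x,y)\,dy$ and $\psi(y)\coloneqq\int u(x,y)\,dx$. Integrating $S_u=0$ over all variables except $x_i$ gives
\begin{equation}\label{eq:vertex}
  d^+(i)\,\phi+d^-(i)\,\psi=0.
\end{equation}
Summing over $i$ shows that $\psi=-\phi$. Then \eqref{eq:vertex} gives $\phi=0$ unless $D$ is Eulerian. Next, fix an arc $(i,j)$ and integrate over all variables except $x_i=x$ and $x_j=y$. No other arc joins $i$ and $j$, so
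\[
  u(x,y)+(d^+(i)-1)\phi(x)+d^-(i)\psi(x)+d^+(j)\phi(y)+(d^-(j)-1)\psi(y)=0.
\]
By \eqref{eq:vertex}, this reads $u(x,y)=\phi(x)+\psi(y)=\phi(x)-\phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tournament}]
Suppose that $t(T,W)>0$. By Theorem~\ref{thm:directed}, $W(x,y)=p\exp(\phi(x)-\phi(y))$, possibly with $\phi=0$. The tournamenton identity becomes $2p\cosh(\phi(x)-\phi(y))=1$, so $|\phi(x)-\phi(y)|$ is almost everywhere equal to a constant $c$. If $c>0$, then $\phi$ maps some set $B$ of positive measure into an interval of length $c/2$, and the equality fails on $B\times B$. Hence $c=0$ and $W=p=1/2$.
\end{proof}

\section*{Declaration on the use of AI}

This note, including its proofs, was written by an AI system.

\end{document}
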